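\documentclass[aps,prl,twocolumn]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Convergence and Breakdown of Effective Multi-Particle Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bosons in a lattice well interact through a hierarchy of effective $m$-particle energies $U_m$, which have been measured up to $m=6$ and calculated in renormalized perturbation theory up to $m=5$. Here we control the whole hierarchy, with all orbitals included and without expanding in the strength of the pair potential. For any repulsive potential of scattering length $a$, including hard spheres, we prove that $|U_m|\le\Delta\,(m-1)!\,(a/L)^{m-1}$ for $m\le L/a$, where the gap $\Delta$ and the length $L$ depend only on the well. Keeping up to $M$-particle terms therefore gives the energy per atom to within $\Delta(na/L)^M$, uniformly in $M$ and in the filling $n\le L/2a$. We determine the leading coefficient of every $U_m$ and show that the factorial cannot be removed. In an isotropic harmonic well and for $a\to0$, the hierarchy of the repulsive gas diverges once $na$ exceeds the value at which an attractive condensate would collapse.
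\end{abstract}
\maketitle

Effective interactions are among the most widely used simplifications in quantum physics. When the high-energy states of a nucleus, a molecule or a trapped gas are eliminated, pair forces generate forces between three, four and more particles. Such a description is useful only if the hierarchy can be cut off after a few terms. This is not obvious even at weak coupling, since the number of $m$-particle groups grows rapidly with the size of the system, and so does the number of virtual processes within each group.

A particularly clean test is offered by atoms in a deep optical lattice. Following a prediction of effective three-particle interactions \cite{Johnson09}, Will \emph{et al.} resolved the energies of up to six atoms per site in collapse and revival dynamics, and inferred from their data that the hierarchy converges quickly \cite{Will}. Later experiments reached tunable and strong interactions \cite{Mark,Honda} as well as fermions \cite{Goban}. For a harmonic well, renormalized perturbation theory has been carried to third \cite{Johnson12} and fourth order \cite{Yin} in the scattering length, which gives $U_3$, $U_4$ and $U_5$. These calculations carry no error bound, and at fourth order they meet a logarithmic divergence that requires a new short-distance parameter. Rigorous results are available for large atom numbers, where Gross-Pitaevskii (GP) theory \cite{LSY} and its Bogoliubov correction \cite{NamTriay,BSS} have been derived, but they do not resolve an individual $U_m$. Here, we prove a bound on the interactions of all orders that involves the pair potential only through its scattering length. It holds for wells of general shape, so that anharmonicity is included. The bound connects the few-atom and the many-atom limits, and we use this connection to find the leading term of every $U_m$ and to locate the breakdown of the hierarchy.

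We take $n$ bosons in a single three-dimensional well and set $\hbar$ and the atomic mass to one:
\begin{equation}
H_n=\sum_{i}h_i+\sum_{i<j}v(x_i-x_j),\qquad h=-\tfrac12\nabla^2+W .
\end{equation}
The potential $W$ is continuous and grows at least like a positive power of $|x|$. An example is a sinusoidal lattice site, continued by a rising potential outside its cell. We choose the zero of energy such that the normalized lowest orbital $\varphi>0$ obeys $h\varphi=0$, and we denote the gap of $h$ by $\Delta$. The pair potential $v\ge0$ is radial and decays faster than $|x|^{-3-\epsilon}$ for some $\epsilon>0$. It may have a hard core and is locally bounded outside it. The ground-state energies $E_n$ of $H_n$, with $E_0=E_1=0$, define the multi-particle interactions through
\begin{equation}
E_n=\sum_{m=2}^{n}\binom nm U_m,\quad
U_m=\sum_{k=0}^m(-1)^{m-k}\binom mk E_k .
\label{eq:def}
\end{equation}
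We write $E_n^{(M)}$ for the first sum restricted to $m\le M$.

Our first result is that there is a length $L>0$, depending only on $W$, such that every such $v$ satisfies
\begin{equation}
|U_m|\le\Delta\,(m-1)!\,\Big(\frac aL\Big)^{m-1},\qquad 2\le m\le \frac La .
\label{eq:main}
\end{equation}
Since $\binom nm(m-1)!\le n^m/m$, a geometric sum gives
\begin{equation}
\frac{|E_n-E_n^{(M)}|}{n}\le\Delta\Big(\frac{na}{L}\Big)^{M}
\label{eq:trunc}
\end{equation}
for all $M\ge1$ and all $n\le L/2a$.

The second result identifies the leading terms. Let the shape of the potential be fixed, $v(x)=a^{-2}v_1(x/a)$, where $v_1$ has scattering length one. Hard spheres of diameter $a$ are of this form. The GP energy per atom is
\begin{equation}
\varepsilon(g)=\min_{\|\psi\|=1}\Big[\langle\psi,h\psi\rangle+2\pi g\!\int\!|\psi|^4\Big].
\label{eq:GP}
\end{equation}
It has a Taylor series $\sum_{k\ge1}\varepsilon_kg^k$ with a radius of convergence $R\ge L$, and for every $m\ge2$
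\begin{equation}
\lim_{a\to0}\frac{U_m}{a^{m-1}}=c_m\equiv m!\,\varepsilon_{m-1}.
\label{eq:lead}
\end{equation}

The third result concerns the breakdown. If $a\to0$ at fixed $na=g$, and then $M\to\infty$, the error on the left of Eq.~(\ref{eq:trunc}) tends to zero for $g<R$ and is unbounded for $g>R$. For an isotropic harmonic well we prove
\begin{equation}
R\le g_c<\infty ,
\label{eq:R}
\end{equation}
where $g=-g_c$ is the coupling at which the metastable attractive condensate ceases to exist. Its known numerical value is $g_c\simeq0.575\,\sigma$, with $\sigma$ the oscillator length \cite{Ruprecht,Huepe}. For any $g>g_c$, it follows that $|c_m|\ge m!\,g^{1-m}$ in oscillator units for infinitely many $m$. Both the factorial and the power of $a$ in Eq.~(\ref{eq:main}) are thus optimal.

The proof of Eq.~(\ref{eq:main}) has two parts. We first bound the connected part of the propagator over one step of imaginary time, and then join many such steps. The remaining freedom of units is used to set $\Delta=5$, and each step has unit duration. We assume $0<a\le1/2$ and denote by $C$ and $c$ positive constants that depend only on $W$ and may change from line to line.

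By the Feynman-Kac formula, the kernel of $e^{-H_n}$ is
\begin{equation}
\int\prod_i\mu_{x_ix_i'}(d\omega_i)\prod_{i<j}(1+f_{ij}).
\end{equation}
Here $\mu_{xx'}$ is the Wiener measure of paths from $x$ to $x'$ in unit time, weighted with $\exp[-\int_0^1W(\omega)dt]$, and
\begin{equation}
f_{ij}=e^{-\int_0^1v(\omega_i-\omega_j)dt}-1\in[-1,0].
\end{equation}
We expand the product into graphs and collect their connected components. This gives
\begin{equation}
e^{-H_n}=\sum_{\Pi}\bigotimes_{B\in\Pi}\mathcal K_B ,
\label{eq:ursell}
\end{equation}
where $\Pi$ runs over the partitions of the atoms into groups. The $\mathcal K_B$ are the Ursell operators of quantum statistical mechanics \cite{Kahn,LeeYang}, in the path representation of Ginibre \cite{Ginibre}. For a single atom $\mathcal K_B=e^{-h}$. For $|B|=m\ge2$ we claim
\begin{equation}
\|\mathcal K_B\|\le(m-2)!\,(C_1a)^{m-1},
\label{eq:K}
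\end{equation}
with a constant $C_1\ge1$ that depends only on $W$.

For $-1\le f_{ij}\le0$, Penrose's inequality \cite{Penrose} bounds the modulus of the sum of $\prod f_{ij}$ over connected graphs by the sum of $\prod|f_{ij}|$ over spanning trees $T$. Hence $\|\mathcal K_B\|\le\sum_T\|A_T\|_2$, where $\|\cdot\|_2$ is the Hilbert-Schmidt norm and
\begin{equation}
A_T(x,x')=\int\prod_{i\in B}\mu_{x_ix_i'}(d\omega_i)\prod_{ij\in T}|f_{ij}| .
\end{equation}
The simple estimate $|f_{ij}|\le\int v\,dt$ is useless for a hard core. We replace it by one that accounts for how long a collision lasts.

Put $\rho=2a$ and $I(t,\theta)=[t-\theta,t+\theta]\cap[0,1]$. Let $\theta_i(t)$ be the smallest $\theta$ for which the set $\omega_i(I(t,\theta))$ has diameter $\rho$, or $\rho^2$ if no smaller $\theta$ has this property. The weight $\nu_i(t)=\rho^2/\theta_i(t)\ge1$ is large only where the path moves unusually fast. Every pair of continuous paths then satisfies
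\begin{gather}
|f_{ij}|\le\int_0^1\!dt\;\nu_i(t)\,\nu_j(t)\,w\big(\omega_i(t)-\omega_j(t)\big),
\label{eq:soft}\\
w(x)=2\rho^{-2}\,\mathbf 1_{|x|\le3\rho}+v(x)\,\mathbf 1_{|x|>\rho}. \nonumber
\end{gather}
If the paths never come within a distance $\rho$, this follows from $1-e^{-y}\le y$. Otherwise, let them do so at time $t_0$, and label them such that $\theta=\theta_i(t_0)\le\theta_j(t_0)$. The interval $I(t_0,\theta)$ has length at least $\theta$, and on it the paths stay within $3\rho$ of each other. For $t$ in this interval $I(t,2\theta)\supset I(t_0,\theta)$, so that $\theta_i(t)\le2\theta$. The right side of Eq.~(\ref{eq:soft}) is therefore at least $\theta\cdot(\rho^2/2\theta)\cdot2\rho^{-2}=1\ge|f_{ij}|$.

The strength of the soft potential $w$ is set by $a$ alone. The zero-energy scattering solution, with $\nabla^2u=vu$ and $u\to1$ at infinity, is nondecreasing in $r=|x|$ and obeys $u\ge1-a/r$ and $r^2u'\to a$ \cite{LSY}. Gauss's theorem gives $\int_{r>\rho}v\le2\int_{r>\rho}vu\le8\pi a$, and so
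\begin{equation}
\int w\le152\pi a .
\label{eq:w}
\end{equation}

The weights $\nu$ are controlled by a Gaussian estimate. Free Brownian paths from $y$ to $y'$ in a time $s$ have total weight $(2\pi s)^{-3/2}e^{-|y-y'|^2/2s}$. They can be written as
\[
y+X(t)-(t/s)X(s)+(t/s)(y'-y),
\]
with $X$ a standard Brownian motion. Suppose that such a path covers a set of diameter at least $\rho/2$ during a given interval of length $\delta\le s$. Then one of the three time-dependent terms varies by at least $\rho/6$. For the first term this has probability at most $Ce^{-c\rho^2/\delta}$, by the reflection principle. For the second it requires $|X(s)|^2/s\ge\rho^2/36\delta$, whose probability obeys the same bound. For the third it requires $|y-y'|^2/s\ge\rho^2/36\delta$, which makes the total weight small. These paths thus have weight at most
\begin{equation}
C\,s^{-3/2}\,e^{-c\rho^2/\delta}
\label{eq:tail}
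\end{equation}
for all $y$ and $y'$.

We can now estimate $\|A_T\|_2^2=\int A_T^2\,dx\,dx'$. In this integral each atom has two paths, $\omega_i$ and $\omega_i'$, with common end points, and together they form a closed loop of duration two. We insert Eq.~(\ref{eq:soft}) twice for each edge $\ell$ of the tree and, for the moment, fix the two times $t_\ell$ and $t_\ell'$. An atom with $d_i$ neighbors in $T$ then carries a product $G_i$ of $2d_i$ weights $\nu$, all of which depend on its own loop only.

Choose a root of the tree and integrate over the loops, starting from the leaves. When atom $j$ is reached, its loop is coupled only to that of its parent, through two factors $w$. These depend on $y=\omega_j(t_\ell)$ and $y'=\omega'_j(t'_\ell)$. We bound the trap weight by a constant and first hold $y$ and $y'$ fixed. The loop then consists of two independent free paths from $y$ to $y'$, with durations $s=t_\ell+t'_\ell$ and $2-s$. Its total weight is at most $CS$, where $S=[s(2-s)]^{-3/2}$.

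If one of the factors $\nu$ exceeds $\lambda\ge1$, the path covers a diameter $\rho$ during a prescribed interval of length at most $2\rho^2/\lambda$. The fixed point splits this interval into at most two pieces, and on one of them the diameter is at least $\rho/2$. By Eq.~(\ref{eq:tail}) this event has weight at most $CSe^{-c\lambda}$, so the integral of $\nu^p$ is at most $C^pp!\,S$. A product of $p$ positive numbers does not exceed the mean of their $p$th powers. The integral of $G_j$ is therefore at most $C^{d_j}(2d_j)!\,S$, for all $y$ and $y'$. The remaining integrals over $y$ and $y'$ give $(\int w)^2$, whatever the loop of the parent.

The loop of the root is written as $x+\xi$, where $\xi$ starts and ends at the origin. The weights $\nu$ do not depend on $x$, and Jensen's inequality gives
\begin{equation}
\int d^3x\;e^{-\int_0^2W(x+\xi(t))dt}\le\int e^{-2W}<\infty .
\end{equation}
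Equation~(\ref{eq:tail}) with $s=2$ then bounds the contribution of the root $i$ by $C^{d_i}(2d_i)!$. Finally, $S$ is integrable over $(t_\ell,t_\ell')\in[0,1]^2$. Using Eq.~(\ref{eq:w}), $\sum_id_i=2(m-1)$ and $\sqrt{(2d)!}\le4^d(d-1)!$, we arrive at
\begin{equation}
\|A_T\|_2\le(Ca)^{m-1}\prod_i(d_i-1)! .
\end{equation}
By Cayley's formula there are $(m-2)!/\prod_i(d_i-1)!$ trees with given degrees, and there are $\binom{2m-3}{m-1}\le4^{m-1}$ possible lists of degrees. The sum over trees proves Eq.~(\ref{eq:K}).

To reach the ground state, we join $\tau$ time steps. With $\Phi=\varphi^{\otimes n}$,
\begin{equation}
E_n=-\lim_{\tau\to\infty}\frac{\ln Z_n}{\tau},\qquad
Z_n=\langle\Phi,e^{-\tau H_n}\Phi\rangle .
\label{eq:Z}
\end{equation}
Bose symmetry need not be imposed here, because $H_n$ has a nonnegative ground state, which can be symmetrized and overlaps with $\Phi$. We treat $Z_n$ by a space-time cluster expansion of the kind used for gapped spin systems \cite{Yarotsky}. Atom labels take the place of lattice sites, as they do in the canonical expansion for classical gases \cite{Pulvirenti}.

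Insert Eq.~(\ref{eq:ursell}) in each step and split $e^{-h}=P+Q$, where $P=|\varphi\rangle\langle\varphi|$ and $\|Q\|=e^{-5}$. A \emph{block} $\beta=(B,k)$ is a group $B$ of atoms in step $k$. It carries the operator $O_\beta=\mathcal K_B$ if $|B|\ge2$, and $O_\beta=Q$ if $|B|=1$. We say that it covers the $2|B|$ points $(i,k-1)$ and $(i,k)$ with $i\in B$. Each term of $Z_n$ is a set of blocks whose groups are disjoint within each step, and all other atoms propagate with $P$.

We link two blocks if they cover a common point, and call a connected component $\Gamma$ a \emph{polymer}. Along the world line of any atom, blocks of different polymers are separated by at least one projector $P$. Since $P$ has rank one, each term factorizes:
\begin{equation}
Z_n=\sum_{\{\Gamma\}}\prod_\Gamma z(\Gamma),\qquad
|z(\Gamma)|\le\prod_{\beta\in\Gamma}\|O_\beta\| .
\end{equation}
The sum runs over all sets of polymers that cover disjoint sets of points. The weight $z(\Gamma)$ is the term of $Z_n$ that contains the blocks of $\Gamma$ alone. It does not depend on $n$ and is invariant under relabeling of the atoms.

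We use the Koteck\'y-Preiss theorem \cite{KP} in the following form. Let $|\Gamma|$ be the number of points covered by $\Gamma$, and suppose that for every point $p$
\begin{equation}
\sum_{\Gamma\ni p}|z(\Gamma)|\,e^{|\Gamma|}\le1 .
\label{eq:KP}
\end{equation}
Then $\ln Z_n$ is an absolutely convergent sum over clusters, that is, collections of polymers connected by overlaps. Each term depends only on the polymers in its cluster, and the moduli of the terms that cover a given point sum to at most one.

To verify Eq.~(\ref{eq:KP}), set $L=1/(15000\,C_1)$, take $n\le4L/a$, and let $\zeta_\beta=\|O_\beta\|e^{2|B|}$. A point borders on at most two steps, and $4e^2<30$. Equation~(\ref{eq:K}) therefore yields
\begin{align}
\sum_{\beta\ni p}\zeta_\beta4^{|B|}
&\le60\Big[e^{-5}+\sum_{m\ge2}(30\,C_1na)^{m-1}\Big]\nonumber\\
&\le60\big[e^{-5}+\tfrac1{124}\big]<1 .
\label{eq:block}
\end{align}
Let $Y_j$ be the maximum over $p$ of the sum of $\prod\zeta_\beta$ over all polymers that cover $p$ and have at most $j$ blocks. Removing a block $\beta\ni p$ from a polymer leaves components that are attached to distinct points of $\beta$. Hence
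\[
Y_{j+1}\le\max_p\sum_{\beta\ni p}\zeta_\beta\,(1+Y_j)^{2|B|}.
\]
Starting from $Y_0=0$, Eq.~(\ref{eq:block}) gives $Y_j\le1$ for all $j$, which implies Eq.~(\ref{eq:KP}).

Let $F_m$ be the sum of the cluster terms that involve exactly the atoms $1,\dots,m$. Then $\ln Z_n=\sum_m\binom nmF_m$ for all $n\le n_*=\lfloor4L/a\rfloor$. Comparison with Eqs.~(\ref{eq:def}) and (\ref{eq:Z}) shows that $U_m=-\lim_{\tau\to\infty}F_m/\tau$. In the system of $n_*$ atoms, every cluster that involves atom 1 covers one of its $\tau+1$ points, so that $\sum_m\binom{n_*-1}{m-1}|F_m|\le\tau+1$. In the limit,
\begin{equation}
\sum_{m=2}^{n_*}\binom{n_*-1}{m-1}|U_m|\le1 .
\end{equation}
For $2\le m\le L/a$ the assumption $a\le1/2$ holds automatically, and $n_*-m\ge L/a$. The binomial coefficient is then at least $(L/a)^{m-1}/(m-1)!$. This completes the proof of Eq.~(\ref{eq:main}).

The bound applies directly to collapse and revival experiments. Consider a normalized superposition $\sum_{n\le N}\alpha_n|\Psi_n\rangle$ of the exact ground states, with mean atom number $\bar n$ and $N\le L/2a$. If $\hat b$ annihilates an atom in any fixed orbital, the matter wave field is
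\begin{equation}
\langle\hat b\rangle=\sum_n\alpha_n^*\alpha_{n+1}\langle\Psi_n|\hat b|\Psi_{n+1}\rangle\,e^{-i(E_{n+1}-E_n)t}.
\end{equation}
Replacing $E_n$ by $E_n^{(M)}$ shifts each frequency by at most $\sum_{m>M}\binom n{m-1}|U_m|\le2\Delta(Na/L)^M$. The matrix elements are bounded by $\sqrt{n+1}$. By the Cauchy-Schwarz inequality, the field changes by at most
\begin{equation}
2\sqrt{\bar n}\;|t|\,\Delta\,(Na/L)^M .
\end{equation}
Each additional interaction term thus extends the guaranteed time range by a factor $L/Na$.

We turn to the leading coefficients. Mean-field descriptions of the broadened on-site orbital have been used before \cite{Li,Hazzard}, and Eq.~(\ref{eq:lead}) states in which sense they are exact for a few atoms. We need the theorem of Lieb, Seiringer and Yngvason \cite{LSY}: for a locally bounded confining well and a repulsive radial potential of fixed shape that decays as assumed above, $E_n/n\to\varepsilon(g)$ as $n\to\infty$ with $a=g/n$, uniformly on bounded intervals of $g$.

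Put $u_m=U_m/(m!\,a^{m-1})$, so that $|u_m|\le\Delta L^{1-m}$ for $m\le L/a$. By a diagonal argument, every sequence $a\to0$ has a subsequence along which all $u_m$ converge, to limits $u_m^*$. For $0<g\le L/2$ and $n=\lfloor g/a\rfloor$ we have
\begin{equation}
\frac{E_n}{n}=\sum_{m=2}^nu_m\prod_{j=1}^{m-1}\big[(n-j)a\big].
\end{equation}
The $m$th term is bounded by $\Delta2^{1-m}$. Dominated convergence gives $\varepsilon(g)=\sum_mu_m^*g^{m-1}$ on the whole interval. The coefficients of a power series are unique, so $u_m^*=\varepsilon_{m-1}$ for every subsequence. This proves Eq.~(\ref{eq:lead}), together with $R\ge L$.

The coefficients can now be found from a one-particle problem that needs no renormalization. The minimizer of Eq.~(\ref{eq:GP}) solves
\begin{equation}
(h+4\pi g\psi^2)\psi=\mu\psi,\qquad\mu=(g\varepsilon)' .
\label{eq:GPE}
\end{equation}
With $\psi=\sum_kg^k\psi_k$, $\psi_0=\varphi$ and $\mu=\sum_{k\ge1}g^k\mu_k$, this reads
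\begin{equation}
h\psi_k=\sum_{j=1}^k\mu_j\psi_{k-j}-4\pi\!\!\sum_{i+j+l=k-1}\!\!\psi_i\psi_j\psi_l .
\end{equation}
Projection on $\varphi$ fixes $\mu_k$, normalization fixes $\langle\varphi,\psi_k\rangle$, and $c_m=(m-1)!\,\mu_{m-1}$. Let $\eta\perp\varphi$ solve $h\eta=\varphi^3-\varphi\int\varphi^4$. In any well, the first coefficients are $c_2=4\pi\int\varphi^4$ and
\begin{align}
c_3&=-6(4\pi)^2\langle\eta,h\eta\rangle,\nonumber\\
c_4&=24(4\pi)^3\Big[3\!\int\!\varphi^2\eta^2-\!\int\!\varphi^4\!\int\!\eta^2\Big].
\end{align}
As a check, we expand $\eta$ in the radial states of an isotropic oscillator. With $q_k=\Gamma(k+\frac32)/[\Gamma(\frac32)\,4^kk!]$ and $j,k\ge1$, we obtain in oscillator units
\begin{align}
c_3&=-\frac6\pi\sum_k\frac{q_k}{k},\\
c_4&=6\Big(\frac2\pi\Big)^{3/2}\Big[3\sum_{j,k}\binom{j+k}{j}\frac{q_{j+k}}{jk}-\sum_k\frac{q_k}{k^2}\Big].\nonumber
\end{align}
The three sums converge geometrically, to $0.4481$, $0.4024$ and $0.4088$. They give $c_3=-0.856$ and $c_4=2.433$, in agreement with Refs.~\cite{Johnson09,Johnson12}.

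It remains to locate the breakdown. We call a real normalized solution of Eq.~(\ref{eq:GPE}) stable if the operator
\begin{equation}
D=h+12\pi g\psi^2-\mu
\end{equation}
is positive definite on the functions orthogonal to $\psi$, and we denote its compression to this subspace by $D_\perp$. The form domain of $h$ is compactly embedded in $L^2\cap L^4$. The analytic implicit function theorem therefore continues a stable solution to a locally unique branch, analytic in $g$. If $\psi$ is the ground state of $h+4\pi g\psi^2$, it remains so along the branch, since that eigenvalue is simple and isolated. Differentiating along the branch gives
\begin{equation}
\varepsilon'=2\pi\!\int\!\psi^4,\qquad
\varepsilon''=-32\pi^2\langle\psi^3,D_\perp^{-1}\psi^3\rangle ,
\label{eq:second}
\end{equation}
where $\psi^3$ is understood to be projected orthogonally to $\psi$.

For $g\ge0$ the minimizer is positive \cite{LSY}, so it is the ground state of $h+4\pi g\psi^2$ and hence stable. Conversely, such a ground state minimizes Eq.~(\ref{eq:GP}), because $|\tilde\psi|^4\ge2\psi^2|\tilde\psi|^2-\psi^4$ for any trial function $\tilde\psi$. Thus $\varepsilon$ is analytic near the whole half-line $g\ge0$. By Eq.~(\ref{eq:lead}) and Ref.~\cite{LSY}, as $a\to0$ with $na=g$,
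\begin{equation}
\frac{E_n-E_n^{(M)}}{n}\;\longrightarrow\;\varepsilon(g)-\sum_{k=1}^{M-1}\varepsilon_kg^k .
\end{equation}
As $M$ grows, the right side tends to zero for $g<R$ and is unbounded for $g>R$, as claimed.

To prove Eq.~(\ref{eq:R}), we use oscillator units and restrict all functions to be radial. We also restore the zero-point energy, so that $h=(-\nabla^2+r^2)/2$ and $\varepsilon(0)=3/2$. The threshold $g_c$ is defined by the maximal interval $(-g_c,0]$ on which $\varphi$ continues to a stable branch. On this branch $\psi>0$, and Eq.~(\ref{eq:second}) shows that $\varepsilon$ is concave. Together with the virial theorem $2E_{\rm kin}-2E_{\rm pot}+3E_{\rm int}=0$, this gives
\begin{equation}
0<\tfrac13(E_{\rm kin}+5E_{\rm pot})=\varepsilon(g)\le\tfrac32-\varepsilon_1|g| .
\end{equation}
Hence $g_c$ is finite, and $E_{\rm kin}$, $E_{\rm pot}$ and $\mu$ stay bounded. Along a sequence $g\to-g_c$, the values of $\mu$ converge and the solutions converge in $L^2\cap L^4$. By Eq.~(\ref{eq:GPE}) they also converge in the form domain. The limit $\psi$ is a positive solution with $D_\perp\ge0$. It cannot be stable, since the branch would then continue. There is therefore a nonzero $\chi\perp\psi$ with $D\chi=\gamma\psi$ for some number $\gamma$.

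The limit $\psi$ decreases strictly with $r$. Indeed, the function
\[
J=\tfrac12\psi'^2-\tfrac12(r^2-2\mu)\psi^2+2\pi g_c\psi^4
\]
obeys $J'=-2\psi'^2/r-r\psi^2<0$ and tends to zero at infinity, so that $J>0$. Wherever $\psi'=0$, this implies $\nabla^2\psi=(r^2-2\mu-8\pi g_c\psi^2)\psi<0$. Every stationary point is thus a strict maximum, which leaves $r=0$ as the only one.

We now show that $\langle\psi^3,\chi\rangle\ne0$, using a node-counting argument known from solitary waves \cite{Chang}. Suppose that the overlap vanishes. Since $D\psi=-8\pi g_c\psi^3$, we find $\gamma=\langle D\psi,\chi\rangle=0$, so $D\chi=0$. The operator $D$ has exactly one negative eigenvalue, because $\langle\psi,D\psi\rangle<0$ and $D_\perp\ge0$. Hence $\chi$ is its second radial eigenfunction and changes sign exactly once, at some radius $r_0$. The function $\psi^3-\psi(r_0)^2\psi$ also changes sign only at $r_0$, so it cannot be orthogonal to $\chi$. But $\chi$ is orthogonal to both $\psi$ and $\psi^3$, which is a contradiction.

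Finally, let $\chi_g$ be the part of $\chi$ orthogonal to the solution $\psi_g$ at coupling $g$, and let $D_g$ be the corresponding operator. Equation~(\ref{eq:second}) and the Cauchy-Schwarz inequality give
\begin{equation}
-\varepsilon''(g)\ge32\pi^2\,\frac{\langle\psi_g^3,\chi_g\rangle^2}{\langle\chi_g,D_g\chi_g\rangle}.
\end{equation}
Along our sequence the numerator has a nonzero limit, while the denominator tends to zero. If $R$ exceeded $g_c$, the Taylor series would represent $\varepsilon$ on $(-g_c,0]$ and $\varepsilon''$ would be bounded there. This proves Eq.~(\ref{eq:R}).

For the deepest lattice of Ref.~\cite{Will}, with a wavelength of $738$\,nm, a depth of $41$ recoil energies and $a=102$ Bohr radii, the harmonic approximation gives $a/\sigma\simeq0.12$ and $g_c/a\simeq5$. The collapse scale is thus comparable to fillings that have already been observed. This is only an indication of scale, since the divergence refers to the limit $a\to0$, and at fixed $n$ the sum in Eq.~(\ref{eq:def}) terminates. We have also made no attempt to optimize $L$, and the value that the proof provides is far too small to give numerical error bars for that experiment. The deeply bound molecular states of real atoms lie outside our model.

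In conclusion, we have shown that the effective multi-particle interactions of repulsive bosons in a well form a controlled hierarchy to all orders, with $na$ as the small parameter. The bound is independent of the shape of the pair potential, although the higher corrections to the individual $U_m$ are not. The leading term of each $U_m$ is a Taylor coefficient of the GP energy, and in a harmonic well the collapse of the attractive gas limits the range of the expansion for the repulsive one. It remains open whether $R$ equals $g_c$, and whether the alternation of signs found up to $m=5$ \cite{Yin} persists for all $m$. Collapse and revival measurements at larger fillings and a reduced scattering length could probe the rapid growth of the coefficients directly.

\end{document}
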